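# The winding number of nonintersecting Brownian motions on the circle, by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liechty and Wang used Riemann–Hilbert analysis to find the asymptotic law of the total winding number of $n$ nonintersecting Brownian bridges on the circle, below, at and above the critical time $\pi^2$. We give a short, elementary proof of their theorem in all three regimes. The logarithmic derivative of the characteristic function of the winding number has a fixed sign on a half-period, and the Toda equation becomes a system for it which obeys a maximum principle. The theorem follows by comparison with a theta function and with the Hastings–McLeod solution of the Painlevé II equation. In the supercritical case the error improves from $O(n^{-1})$ to $O(n^{-2})$.

## 1. Introduction

Nonintersecting Brownian motions on a circle go back to Dyson (1962). When the particles leave a common point and return to it, the partition function is that of Yang–Mills theory on the sphere [Forrester, Majumdar and Schehr (2011)], and it has the phase transition found by Douglas and Kazakov (1993). Liechty and Wang (2016) showed that the total winding number of the paths detects this transition. In the limit it vanishes below the critical time and has a discrete normal law above it, and Painlevé II governs the crossover.

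In this paper we prove their winding number theorem without orthogonal polynomials, equilibrium measures or Riemann–Hilbert problems. The idea is to fix the variance of each particle and let the number of particles vary. The resulting characteristic functions solve a system of differential equations to which the maximum principle applies.

### 1.1. Statement of main results

Take $n$ independent Brownian motions on $\mathbb R/2\pi\mathbb Z$ with diffusion parameter $n^{-1/2}$. Start them at distinct points $a_1,\dots,a_n$, and condition them to avoid one another during $[0,T]$ and to occupy the set $\{b_1,\dots,b_n\}$ at time $T$. Then let all $a_l,b_l\to0$. We write $W$ for the sum of the winding numbers of the $n$ paths.

*Critical case.* Let $q$ be the solution of
$$q''=sq+2q^3,\qquad q(s)\sim\operatorname{Ai}(s)\quad\text{as } s\to+\infty .$$
By Hastings and McLeod (1980), $q$ is smooth and positive on $\mathbb R$, and $q(s)\sim\sqrt{-s/2}$ as $s\to-\infty$. We use nothing else about it.

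*Supercritical case.* Let $\mathbf K=\mathbf K(k)$ and $\mathbf E=\mathbf E(k)$ be the complete elliptic integrals. For $T>\pi^2$, define $k\in(0,1)$ and the nome $Q$ by
$$T=4\mathbf K\mathbf E,\qquad Q=\exp\Big(-\pi\,\frac{\mathbf K(\sqrt{1-k^2})}{\mathbf K(k)}\Big). \tag{1.1}$$
Section 3.1 shows that they are well defined. In Liechty and Wang (2016) they are called $\tilde k$ and $q$.

**Theorem 1.1.** *As $n\to\infty$, the following hold.*

*(a) If $T<\pi^2$, then $\mathbb P(W=0)=1-O(e^{-cn})$ for some $c=c(T)>0$.*

*(b) If $T=\pi^2(1-2^{-2/3}\sigma n^{-2/3})$ with $\sigma\in\mathbb R$ fixed, then*
$$\begin{aligned}
\mathbb P(W=0)&=1-\frac{q(\sigma)}{2^{1/3}n^{1/3}}+\frac{q(\sigma)^2}{2^{2/3}n^{2/3}}+O(n^{-1}),\\
\mathbb P(W=1)=\mathbb P(W=-1)&=\frac{q(\sigma)}{2^{4/3}n^{1/3}}-\frac{q(\sigma)^2}{2^{5/3}n^{2/3}}+O(n^{-1}),\\
\mathbb P(|W|>1)&=O(n^{-1}).
\end{aligned}$$

*(c) If $T>\pi^2$, then uniformly in $\omega\in\mathbb Z$,*
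$$\mathbb P(W=\omega)=Q^{\omega^2}\sqrt{\frac{\pi}{2\mathbf K}}+O(n^{-2}).$$

This is Theorem 1.2 of Liechty and Wang (2016), where the error in (c) is $O(n^{-1})$. Their results on the Pearcey and tacnode processes are not treated here.

The positivity needed for the maximum principle comes from an exact representation.

**Proposition 1.2.** *For every $n$ and $T$ there is a summable sequence $\alpha_1,\alpha_2,\ldots\in(0,1)$ such that $W$ has the law of $N-N'$. Here $N$ and $N'$ are independent, and each is a sum of independent Bernoulli variables with means $\alpha_r/(1+\alpha_r)$.*

### 1.2. Comparison with other approaches

Liechty and Wang (2016) express the law of $W$ through a recurrence coefficient of discrete Gaussian orthogonal polynomials, whose asymptotics come from nonlinear steepest descent. This requires a constrained equilibrium measure, theta and Airy parametrices, and the Painlevé II analysis of Liechty (2012). Buckingham and Liechty (2017) treat the model with drift by the same method. Borot, Gorin and Guionnet (2026) develop a general theory of discrete ensembles, including the Gaussian one, from Nekrasov equations. Their finite-size corrections assume off-criticality.

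Our starting point, Proposition 2.1, is known. Its first formula is due to Liechty and Wang, and its second is the classical Toda identity, which also underlies their Proposition 4.1. We include proofs of both.

Several other ideas have precedents. Gross and Matytsin (1994) studied this transition formally through the Volterra equation, another flow of the Toda hierarchy. Lew and Quarles (1983) used positivity to control a nonlinear recurrence from the theory of orthogonal polynomials. Duits and Holcomb (2023) passed directly from a discrete to a continuous Painlevé II equation by Newton's method. Our touching argument is a form of the sliding method [Berestycki and Nirenberg (1991)], localized by the quadratic penalty familiar from viscosity solutions [Crandall, Ishii and Lions (1992)]. For real-rootedness related to Proposition 1.2, in the setting of disjoint cycles on a cylinder, see Galashin and Pylyavskyy (2017) and Pylyavskyy (2026). We have not found Proposition 1.2, or the maximum principle for the system (2.6), in the literature.

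### 1.3. Organization of the paper

Section 2 contains the exact formulas and the proof of Proposition 1.2. Section 3 states the asymptotic results we need, and Section 4 deduces Theorem 1.1 from them. They are proved in Section 5.

## 2. The winding number and the Toda equation

Fix $t>0$. Let $W_j$ be the total winding number for $j$ particles, each of variance $t$ over the whole time interval, and put
$$\chi_j(\tau)=\mathbb E\,e^{2\pi\mathrm i\tau W_j},\qquad \chi_0=1.$$
Theorem 1.1 concerns the case $t=T/n$, $j=n$.

### 2.1. The characteristic function

Write $V(x)=\prod_{l<m}(x_m-x_l)$. Set $H_0=1$ and
$$H_j(\tau)=\sum_{\substack{x_1<\dots<x_j\\ x_l\in\mathbb Z}}V(x)^2\exp\Big(-\frac t2\sum_l(x_l+\tau)^2\Big).$$
This function is entire, even, $1$-periodic and positive on $\mathbb R$.

**Proposition 2.1.** *For $j\ge1$ we have*
$$\chi_j(\tau)=\frac{H_j(\tau+\frac{j-1}2)}{H_j(\frac{j-1}2)}, \tag{2.1}$$
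*and, with a constant $c_j>0$,*
$$\chi_j\chi_j''-\chi_j'^{\,2}+jt\,\chi_j^2=c_j\,\chi_{j+1}(\tau+\tfrac12)\,\chi_{j-1}(\tau+\tfrac12). \tag{2.2}$$

*Proof.* Lift the paths to $\mathbb R^j$. Nonintersection means that the lift stays in the alcove $\{x_1<\dots<x_j<x_1+2\pi\}$. Let $g$ be the centered normal density of variance $t$. By the reflection principle [Gessel and Zeilberger (1992), Hobson and Werner (1996)], Brownian motion killed on leaving the alcove has transition density
$$\sum_{k\in\mathbb Z^j,\ \sum k_l=0}\det\big(g(b_m+2\pi k_l-a_l)\big)_{l,m=1}^j .$$

Take $a,b$ in the alcove and near $0$. The possible endpoints of the lift are $R^\omega b$, $\omega\in\mathbb Z$, where $Rb=(b_2,\dots,b_j,b_1+2\pi)$. The integer $\omega$ becomes the total winding number as $a,b\to0$. A cyclic shift has sign $(-1)^{j-1}$, so the density $P_\omega$ at $R^\omega b$ is $(-1)^{(j-1)\omega}$ times the same sum taken over $\sum k_l=\omega$.

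Put $\tau'=\tau+(j-1)/2$. Poisson summation and the Cauchy–Binet formula give
$$\begin{aligned}
\sum_\omega P_\omega e^{2\pi\mathrm i\omega\tau}
&=\det\Big(\frac1{2\pi}\sum_{x\in\mathbb Z+\tau'}e^{-tx^2/2+\mathrm ix(a_l-b_m)}\Big)\\
&=(2\pi)^{-j}\sum_{\substack{x_1<\dots<x_j\\x_l\in\mathbb Z+\tau'}}e^{-t|x|^2/2}\det(e^{\mathrm ix_ma_l})\det(e^{-\mathrm ix_mb_l}).
\end{aligned}$$
After division by $V(a)V(b)$, this tends to a positive constant times $H_j(\tau')$ as $a,b\to0$. The normalized characteristic functions therefore converge to the right side of (2.1), and the laws converge by Lévy's continuity theorem.

Next let $f(\tau)=\sum_{x\in\mathbb Z}e^{-tx^2/2-t\tau x}$. By Cauchy–Binet again,
$$\mathcal D_j:=\det\big(f^{(l+m)}\big)_{l,m=0}^{j-1}=t^{j(j-1)}e^{jt\tau^2/2}H_j(\tau).$$
The Desnanot–Jacobi identity $\mathcal D_j\mathcal D_j''-\mathcal D_j'^{\,2}=\mathcal D_{j+1}\mathcal D_{j-1}$, with $\mathcal D_0=1$, now gives (2.2). ∎

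### 2.2. Zeros of the characteristic function

*Proof of Proposition 1.2.* We must show that, with $z=e^{2\pi\mathrm i\tau}$,
$$\chi_j(\tau)=\prod_r\frac{(1+\alpha_{j,r}z)(1+\alpha_{j,r}/z)}{(1+\alpha_{j,r})^2},\qquad 0<\alpha_{j,r}<1,\quad\sum_r\alpha_{j,r}<\infty. \tag{2.3}$$

We first count the zeros. By (2.1), the function $F(\tau)=e^{jt\tau^2/2}\chi_j(\tau)$ is a positive combination of the exponentials $e^{-t\tau\ell}$, $\ell\in\mathbb Z$. Hence $F'/F$ has period $2\pi\mathrm i/t$, and it increases by $jt$ under $\tau\mapsto\tau+1$. By the argument principle, $\chi_j$ has exactly $j$ zeros modulo $\mathbb Z+(2\pi\mathrm i/t)\mathbb Z$.

Each $\chi_l$ is entire and periodic with nonnegative Fourier coefficients, so it is positive on the imaginary axis. The right side of (2.2) is therefore positive on the line $\operatorname{Re}\tau=\frac12$. The left side vanishes at any multiple zero of $\chi_j$. So for every $t$, all zeros of $\chi_j$ on this line are simple.

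On the line, $\chi_j(\frac12+\mathrm i\theta/t)$ is a positive multiple of
$$\phi_t(\theta)=\sum_{\substack{x_1<\dots<x_j\\x_l\in\mathbb Z+j/2}}V(x)^2e^{-t|x|^2/2}\cos\Big(\theta\sum_l x_l\Big).$$
This function is real, depends smoothly on $t$, and satisfies $\phi_t(\theta+2\pi)=\pm\phi_t(\theta)$. As its real zeros are always simple, their number modulo $2\pi$ does not depend on $t$. When $t\to\infty$, the two configurations minimizing $|x|$ dominate, and they have $\sum x_l=\pm j/2$. So a multiple of $\phi_t$ tends to $\cos(j\theta/2)$ in $C^1$, and the number of zeros is $j$. Thus all zeros of $\chi_j$ lie on $\operatorname{Re}\tau\in\frac12+\mathbb Z$.

Finally, write $\chi_j(\tau)=\Phi(\cos2\pi\tau)$ with $\Phi$ entire. Since
$$|\chi_j(\tau)|\le\chi_j(\mathrm i\operatorname{Im}\tau)\le e^{jt(\operatorname{Im}\tau)^2/2},$$
$\Phi$ has order zero. Its zeros lie in $(-\infty,-1)$, because $\chi_j(\frac12)>0$. Writing them as $-(\alpha+\alpha^{-1})/2$, we obtain (2.3) from Hadamard's factorization theorem. ∎

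### 2.3. Two forms of the Toda equation

Define
$$p_j=\sum_r\alpha_{j,r},\qquad d_j=p_j^2-\sum_r\alpha_{j,r}^2,\qquad m_j=-\frac{\chi_j'}{\chi_j}.$$
All three vanish for $j=0$. For $j\ge1$ we have $p_j>0$ and $0\le d_j\le p_j^2$. We consider $m_j$ on $[0,\frac12]$, where (2.3) gives
$$m_j(\tau)=4\pi\sin(2\pi\tau)\,\mu_j(\tau),\qquad \mu_j(\tau)=\sum_r\frac{1}{\alpha_{j,r}+\alpha_{j,r}^{-1}+2\cos2\pi\tau}\ \ge\ \frac{p_j}4. \tag{2.4}$$
In particular, $m_j$ is nonnegative and vanishes at both endpoints.

Write $\check f(\tau)=f(\frac12-\tau)$. Dividing (2.2) by $\chi_j^2$ gives
$$jt-m_j'=c_j\,\check\chi_{j+1}\check\chi_{j-1}/\chi_j^2>0. \tag{2.5}$$
Its logarithmic derivative is our main equation:
$$-m_j''=(jt-m_j')\,\big(2m_j+\check m_{j+1}+\check m_{j-1}\big). \tag{2.6}$$

**Remark 2.1.** The right side of (2.6) increases with $m_{j\pm1}$, which is the source of the maximum principle. The equation also explains the critical time. Freeze $jt=T$, take $m_j=\check m_j=m$ for all $j$, and linearize at $0$. The result is $-m''=4Tm$, and the lowest Dirichlet eigenvalue on $[0,\frac12]$ is $4\pi^2$.

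When $p_j$ is small, we use two Fourier coefficients of (2.5) instead. Put
$$\kappa_j=\frac{4\pi^2}{jt},\qquad \Delta f_j=f_{j+1}-2f_j+f_{j-1}.$$

**Lemma 2.2.** *For each $\kappa^*$ there is $p^*>0$ such that, if $\kappa=\kappa_j\le\kappa^*$ and $p=p_j\le p^*$, then*
$$\Delta p_j=(\kappa-4)p+\kappa^2(\kappa-2)p^3+2\kappa^2p\,d_j+O(p^5), \tag{2.7}$$
$$(4\kappa-2)d_j+d_{j+1}+d_{j-1}=\Delta(p^2)_j-\kappa(\kappa-4)p^2+O(p^4). \tag{2.8}$$
*The implied constants depend only on $\kappa^*$.*

*Proof.* Let $p_j^{(\ell)}=\sum_r\alpha_{j,r}^\ell\le p_j^\ell$. By (2.3),
$$\log\chi_j=\text{const}+\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}p_j^{(\ell)}(z^\ell+z^{-\ell}),$$
and so
$$X:=\frac{m_j'}{jt}=\kappa\sum_{\ell\ge1}(-1)^{\ell-1}\ell\,p_j^{(\ell)}(z^\ell+z^{-\ell}).$$
Equation (2.5) says that
$$X+\frac{X^2}2+\frac{X^3}3+\dots=\text{const}+2\log\chi_j-\log\check\chi_{j+1}-\log\check\chi_{j-1}.$$
Give $p_j^{(\ell)}$ degree $\ell$. The terms of degree $e$ on the left have absolute sum at most $(Cp)^e$, and they contribute to $z^\ell$ only if $e\equiv\ell\pmod 2$. Comparing the coefficients of $z$ and of $z^2$ gives
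$$\kappa p-2\kappa^2p\,p_j^{(2)}+\kappa^3p^3+O(p^5)=2p+p_{j+1}+p_{j-1},$$
$$-2\kappa p_j^{(2)}+\tfrac12\kappa^2p^2+O(p^4)=\tfrac12\Delta p_j^{(2)}.$$
Now substitute $p^{(2)}=p^2-d$. ∎

## 3. Asymptotic results for the Toda system

### 3.1. Solutions independent of $j$

Let $S=4\mathbf K\mathbf E$ and $k'=\sqrt{1-k^2}$. We use the classical theory of elliptic functions [Whittaker and Watson (1927), Chapters 21 and 22]. It gives
$$\frac{dS}{dk}=\frac{4(\mathbf E^2-k'^2\mathbf K^2)}{kk'^2}.$$
This is positive, since by Cauchy–Schwarz
$$k'\mathbf K=\int_0^{\mathbf K}\operatorname{dn}u\,\operatorname{dn}(\mathbf K-u)\,du<\int_0^{\mathbf K}\operatorname{dn}^2u\,du=\mathbf E.$$
Thus $k$ and $Q$ are smooth increasing functions of $S\in(\pi^2,\infty)$, each with range $(0,1)$.

Put
$$\vartheta_S(\tau)=\sum_{\omega\in\mathbb Z}Q^{\omega^2}e^{2\pi\mathrm i\omega\tau},\qquad M_S=-\frac{\vartheta_S'}{\vartheta_S}.$$
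Then $\vartheta_S(0)=\sqrt{2\mathbf K/\pi}$. Jacobi's function $\Theta$ satisfies $\Theta(2\mathbf K\tau+\mathbf K)=\vartheta_S(\tau)$ and
$$(\log\Theta)''(u)=\operatorname{dn}^2u-\frac{\mathbf E}{\mathbf K},\qquad \operatorname{dn}u=\sqrt{k'}\,\frac{\Theta(u+\mathbf K)}{\Theta(u)}.$$
These identities say that $S-M_S'=4k'\mathbf K^2\,\check\vartheta_S^{\,2}/\vartheta_S^2$. Hence
$$-M_S''=(S-M_S')(2M_S+2\check M_S), \tag{3.1}$$
which is (2.6) with $jt$ frozen at $S$.

By the triple product formula,
$$M_S=4\pi\sin(2\pi\tau)\,\nu_S,\qquad \nu_S(\tau)=\sum_{r\ge1}\frac1{Q^{2r-1}+Q^{1-2r}+2\cos2\pi\tau}. \tag{3.2}$$
So $\nu_S(\tau)$ is positive, smooth in $(S,\tau)$ and strictly increasing in $S$. Uniformly in $\tau$, it tends to $0$ as $S\downarrow\pi^2$ and to $\infty$ as $S\to\infty$.

### 3.2. Asymptotics in the three regimes

**Proposition 3.1.** *Let $t=T/n$ and $n\to\infty$.*

*(a) If $T<\pi^2$, then $p_n=O(e^{-cn})$ for some $c>0$.*

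*(b) If $T=\pi^2(1-2^{-2/3}\sigma n^{-2/3})$, then*
$$p_n=2^{-4/3}n^{-1/3}q(\sigma)+O(n^{-1}),\qquad d_n=O(n^{-4/3}).$$

*(c) If $T>\pi^2$, then $m_n=M_T+O(n^{-2})$ uniformly on $[0,\frac12]$.*

## 4. Distribution of winding numbers

We deduce Theorem 1.1 from Propositions 1.2 and 3.1.

*Subcritical case.* We have $\mathbb P(W\ne0)\le2\,\mathbb P(N\ge1)\le2p_n=O(e^{-cn})$.

*Supercritical case.* Integrating Proposition 3.1(c) from $0$ gives
$$\chi_n=\vartheta_T/\vartheta_T(0)+O(n^{-2})$$
on $[0,\frac12]$, and hence on $\mathbb R$ by evenness and periodicity. Taking Fourier coefficients proves (c).

*Critical case.* We have
$$\mathbb P(N\ge2)\le\sum_{r<r'}\alpha_r\alpha_{r'}=\frac{d_n}2,\qquad \mathbb P(N=1)=p_n\,\mathbb P(N=0).$$
So, up to $O(n^{-4/3})$ in total variation, $N$ and $N'$ are Bernoulli variables of mean $p_n/(1+p_n)$. Therefore $\mathbb P(|W|>1)=O(n^{-4/3})$ and
$$\mathbb P(W=\pm1)=\frac{p_n}{(1+p_n)^2}+O(n^{-4/3})=p_n-2p_n^2+O(n^{-1}).$$
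Inserting the value of $p_n$ gives the three formulas in (b). ∎

## 5. The maximum principle and the proof of Proposition 3.1

We use the following observation repeatedly. If $f_i,\zeta_i>0$ and $f/\zeta$ has a local maximum at $i$, in the sense that $f_{i\pm1}\le(f_i/\zeta_i)\zeta_{i\pm1}$, then
$$\Delta f_i/f_i\le\Delta\zeta_i/\zeta_i. \tag{5.1}$$
The reverse inequality holds at a local minimum.

### 5.1. A priori bounds

**Lemma 5.1.** *(a) For all $j\ge1$ we have $\mu_j\le jt\,e^{jt}$.*

*(b) Let $1\le L\le j$ be integers and $\gamma L^2\ge5$. If $\kappa_i\le4-\gamma$ for $|i-j|<L$, then $p_j\ge c\sqrt\gamma$, with an absolute constant $c>0$.*

*Proof.* (a) By (2.4) and (2.5), $0\le m_i\le it/2$ for all $i$. Then (2.6) shows that the derivative of $\log(jt-m_j')$ lies in $[0,2jt]$. Since $m_j'$ vanishes somewhere, $|m_j'|\le jt\,e^{jt}$. The claim follows because $m_j$ vanishes at both endpoints.

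(b) Let $\zeta_i=\cos\frac{\pi(i-j)}{2L}$, so that $\Delta\zeta_i\ge-\frac\gamma2\zeta_i$ for $|i-j|<L$. Choose $i$ in this range minimizing $p_i/\zeta_i$. Then $p_j\ge p_i$, and $\Delta p_i\ge-\frac\gamma2p_i$ by the reverse of (5.1).

Take $\kappa^*=4$ in Lemma 2.2. If $p_i>p^*$ we are done, since $\gamma<4$. Otherwise (2.7) gives $\Delta p_i\le-\gamma p_i+Cp_i^3$, and so $p_i^2\ge\gamma/(2C)$. ∎

### 5.2. Comparison with theta functions: the supercritical case

For $j\ge1$ define
$$\underline S_j=\max\{S:\nu_S\le\mu_j\text{ on }[0,\tfrac12]\},\qquad \overline S_j=\min\{S:\nu_S\ge\mu_j\text{ on }[0,\tfrac12]\}.$$
These exist because $\mu_j$ is continuous and positive, and $\pi^2<\underline S_j\le\overline S_j<\infty$.

**Lemma 5.2.** *Let $S,S_+,S_-$ range over a compact subset of $(\pi^2,\infty)$, let $jt$ be bounded, and put*
$$\delta=|S_++S_--2S|+(S_+-S)^2+(S_--S)^2.$$

*(a) If $S=\overline S_j$ and $\mu_{j\pm1}\le\nu_{S_\pm}$, then $S\le jt+C\delta$.*

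*(b) If $S=\underline S_j$ and $\mu_{j\pm1}\ge\nu_{S_\pm}$, then $S\ge jt-C\delta$.*

*When $S_\pm=S$, no compactness assumption is needed.*

*Proof.* Write $M=M_S$, $G=2M+\check M_{S_+}+\check M_{S_-}$ and
$$\mathcal R=(S-M')(2M+2\check M)-(jt-M')G.$$
By (3.2),
$$\frac{\mathcal R}{4\pi\sin2\pi\tau}=2(S-jt)(\nu_S+\check\nu_S)-(jt-M')(\check\nu_{S_+}+\check\nu_{S_-}-2\check\nu_S).$$
The last term is $O(\delta)$ by Taylor's theorem, and $\nu_S$ is bounded below. So if the conclusion of (a) fails for a large enough $C$, then $\mathcal R>0$ on $(0,\frac12)$.

Let $w=M-m_j$. The hypotheses of (a), together with (2.5) and (2.6), give
$$-m_j''\le(jt-m_j')G=(jt-M'+w')G.$$
Subtracting this from (3.1), we find
$$-w''+Gw'\ge\mathcal R>0\quad\text{on }(0,\tfrac12).$$
Thus $w'\exp(-\int_0^\tau G)$ is strictly decreasing. Since $w(0)=w(\frac12)=0$, it follows that $w>0$ inside the interval and $w'(0)>0>w'(\frac12)$. This means that $\nu_S>\mu_j$ on the closed interval, contradicting the minimality of $\overline S_j$.

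For (b), take $w=m_j-M$. The same computation gives $-w''+Gw'\ge-\mathcal R$, and we contradict the maximality of $\underline S_j$. ∎

**Lemma 5.3.** *As $t\to0$, both $\underline S_j$ and $\overline S_j$ equal $jt+O(t^2)$, uniformly for $jt$ in compact subsets of $(\pi^2,\infty)$.*

*Proof.* Put $x_i=(i-j)t$, and fix $\rho>0$ so that $jt-2\rho$ stays bounded away from $\pi^2$ from above. Apply Lemma 5.1, with $L=\lfloor\rho/t\rfloor$ and a fixed $\gamma$. With (2.4), it bounds $\mu_i$ above and below by positive constants for $|x_i|\le\rho$. So for these $i$, the numbers $\underline S_i$ and $\overline S_i$ lie in a fixed compact subset of $(\pi^2,\infty)$.

Choose $i$ maximizing $\overline S_i-it-Ax_i^2$ over $|x_i|\le\rho$. If the constant $A$ is large, comparison with $i=j$ forces $|x_i|\le\rho/2$. By maximality,
$$\overline S_{i\pm1}\le S_\pm:=\overline S_i\pm t(1+2Ax_i)+At^2.$$
Lemma 5.2(a) applies at $i$ with $\delta=O(t^2)$. Therefore
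$$\overline S_j-jt\le\overline S_i-it\le Ct^2.$$
Minimizing $\underline S_i-it+Ax_i^2$ and using Lemma 5.2(b) gives $\underline S_j-jt\ge-Ct^2$ in the same way. ∎

Since $M_{\underline S_n}\le m_n\le M_{\overline S_n}$ and $M_S$ is smooth in $S$, this proves Proposition 3.1(c).

### 5.3. The subcritical case

**Lemma 5.4.** *For every $\varepsilon>0$ there is $\eta>0$ such that, for all small $t$, we have $p_j\le\varepsilon$ whenever $jt\le\pi^2+\eta$.*

*Proof.* Choose $\eta$ with $4\nu_{\pi^2+2\eta}\le\varepsilon$, and let $j^*=\lceil(\pi^2+\eta)/t\rceil$. Consider the maximum of $\overline S_j$ over $1\le j\le j^*$.

If it is attained at $j^*$, it is at most $\pi^2+2\eta$ by Lemma 5.3. If it is attained at $j<j^*$, then Lemma 5.2(a) applies with $S_\pm=S$ (recall that $\mu_0=0$), and the maximum is at most $jt<\pi^2+\eta$. In either case $p_j\le4\mu_j\le\varepsilon$ throughout the range. ∎

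Now let $T<\pi^2$. In the range $T/2\le jt\le(T+\pi^2)/2$, the number $\kappa_j$ is bounded and $\kappa_j-4\ge2\gamma$ for some $\gamma>0$. By Lemma 5.4, $p_j\to0$ uniformly there. So (2.7) gives $\Delta p_j\ge\gamma p_j$, and hence
$$p_j\le(1+\gamma/2)^{-1}\max(p_{j-1},p_{j+1}).$$
Starting at $j=n$, we can iterate this a number of times proportional to $n$ before leaving the range. This proves Proposition 3.1(a).

### 5.4. The critical case

Introduce the scaled variables
$$h=\Big(\frac{4t}{\pi^2}\Big)^{1/3},\qquad s_j=\frac4{h^2}-jh,\qquad y_j=\frac{4p_j}h,\qquad D=h^{-2}\Delta.$$
Then $jt=\pi^2(1-h^2s_j/4)$ and $\kappa_j=4/(1-h^2s_j/4)$. In the critical scaling,
$$h=2^{2/3}n^{-1/3}\big(1+O(n^{-2/3})\big),\qquad s_n=\sigma+O(h^2). \tag{5.2}$$

We regard $y$ and $d$ as functions on the grid $\{s_j\}$ of mesh $h$, and write $\langle s\rangle=(1+s^2)^{1/2}$. Fix a small $\varepsilon>0$. By Lemma 5.4 there is a small $\eta>0$ such that $p_j\le\varepsilon$ on the window
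$$J=\{j:|s_j|\le\eta h^{-2}\}.$$
On $J$, equation (2.7) becomes
$$\frac{Dy}y=s+2y^2+2\kappa^2h^{-2}d+O(h^2s^2+h^2y^4). \tag{5.3}$$
Here $0\le h^{-2}d\le y^2/16$, $h^2|s|\le\eta$ and $h^2y^2\le16\varepsilon^2$. If $\varepsilon$ and $\eta$ are small enough, it follows that
$$s-\tfrac12|s|+y^2\le\frac{Dy}y\le s+\tfrac12|s|+5y^2\quad\text{on }J. \tag{5.4}$$
From now on $\varepsilon$ and $\eta$ are fixed, and constants do not depend on $h$.

*Step 1: An upper bound.* Consider the maximum of $y/\langle s\rangle^{1/2}$ on $J$. At an endpoint this ratio is bounded, since $y\le4\varepsilon/h$. At an interior maximum, (5.1) gives $Dy/y\le C$, and then (5.4) gives $y^2\le C\langle s\rangle$. Using (5.4) once more, we conclude that
$$y\le C\langle s\rangle^{1/2},\qquad |Dy|\le C\langle s\rangle^{3/2}\quad\text{on }J. \tag{5.5}$$

*Step 2: Lower bounds.* For $j\in J$ with $s_j\le-60$, Lemma 5.1(b) applies with $L=\lfloor1/h\rfloor$ and $\gamma=h^2|s_j|/3$. Thus
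$$y\ge c|s|^{1/2}\quad\text{for }s\le-60. \tag{5.6}$$

Next fix $R\ge60$, and take grid points $s'\in[-R-1,-R]$ and $s''\in[R+1,R+2]$. Between them $Dy\le B^2y$ for some constant $B>0$, by (5.4) and (5.5). The function $\zeta=\sinh B(s''-s)$ satisfies $D\zeta>B^2\zeta$ for $s<s''$. By the reverse of (5.1), the minimum of $y/\zeta$ on $[s',s'')$ is attained at $s'$. Together with (5.6), this gives
$$y\ge c_R>0\quad\text{for }|s|\le R. \tag{5.7}$$

*Step 3: The Painlevé equation.* Take a block of $\lfloor1/h\rfloor+1$ consecutive indices in $J$ containing $j$ and $j+1$. By (5.5), the first differences of $y$ on this block have average $O(h\langle s_j\rangle^{1/2})$, and any two of them differ by $O(h\langle s_j\rangle^{3/2})$. So $y_{j+1}-y_j=O(h\langle s_j\rangle^{3/2})$. At interior points of $J$ we therefore have
$$D(y^2)_j=2y_jDy_j+h^{-2}\big[(y_{j+1}-y_j)^2+(y_{j-1}-y_j)^2\big]=O(\langle s_j\rangle^3).$$
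In (2.8) we may drop $d_{j\pm1}\ge0$. Since $\Delta(p^2)=h^4D(y^2)/16$, we obtain
$$d=O(h^4\langle s\rangle^3). \tag{5.8}$$
Now (5.3) gives
$$Dy=sy+2y^3+O(h^2\langle s\rangle^4). \tag{5.9}$$

The function $q$ also satisfies (5.9). Indeed, $q=O(\langle s\rangle^{1/2})$, so $q''$ and hence $q'$ are $O(\langle s\rangle^{3/2})$. Differentiating the Painlevé equation twice gives $q''''=O(\langle s\rangle^{7/2})$, and Taylor's theorem applies.

*Step 4: Comparison with $q$.* Put
$$w=y-q,\qquad U=s+2(y^2+yq+q^2),\qquad \mathcal L=-D+U.$$
At interior points of $J$, Step 3 gives
$$\mathcal Lw=O(h^2\langle s\rangle^4),\qquad \mathcal Lq=2yq(y+q)+O(h^2\langle s\rangle^4).$$

We have $U\ge s$ everywhere. Also $U\ge c|s|$ for large negative $s$, by (5.6) and $2q^2\sim|s|$. So for a large fixed $R$,
$$\mathcal L(1+s^4)\ge1+s^4\quad\text{for }|s|\ge R,\qquad \mathcal L(1+s^4)\ge-C\quad\text{for }|s|\le R.$$
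On $|s|\le R$, the term $2yq(y+q)$ is bounded below by a positive constant, by (5.7). Hence, for a large constant $A$ and all small $h$, the positive function $\zeta=1+s^4+Aq$ satisfies
$$\mathcal L\zeta\ge\tfrac12(1+s^4).$$

Let $\lambda=\max_J|w|/\zeta$. If the maximum is attained at an endpoint, then $\lambda=O(h^7)$ by (5.5). If it is attained at an interior point, then for one choice of sign $\pm w\le\lambda\zeta$ on $J$, with equality at that point. There we have $\lambda\mathcal L\zeta\le\pm\mathcal Lw$, so $\lambda=O(h^2)$.

In both cases $y_n=q(s_n)+O(h^2)$. By (5.2) and (5.8),
$$p_n=\frac h4\,y_n=2^{-4/3}n^{-1/3}q(\sigma)+O(n^{-1}),\qquad d_n=O(n^{-4/3}).$$
This proves Proposition 3.1(b) and completes the proof of Theorem 1.1. ∎
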